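\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{\mathbb{R}}
\def\ep{\varepsilon}
\def\p{\partial}
\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\sE{\mathsf{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{Breakdown of the electroneutral Nernst-Planck equations: formation of an interior vacuum in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the global solvability of the Nernst-Planck equations for $N$ ionic species under the constraint of local electroneutrality. For two species they reduce to the heat equation. For more species they form a cross-diffusion system, whose local solvability goes back to Amann and Renardy. We prove that smooth positive solutions can become singular at an interior point in finite time. In every sufficiently large space dimension we construct a self-similar solution for which all concentrations vanish at one point, while the electric potential and the electric field blow up. The electrolyte has $34$ species, integer valences and constant diffusivities whose ratios are as close to one as we wish. There is no reaction, no flow and no fixed charge. The profile consists of nearly binary zones joined by thin layers. We design their succession by an elementary construction in the plane of diffusivities and mobilities, and we obtain an exact solution by a fixed point argument. The question remains open in dimensions up to three.
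\end{abstract}

\end{frontmatter}

\section{Introduction}

Ions in a dilute solution move by diffusion and by migration in the electric field. At distances much larger than the Debye length the solution carries almost no net charge, and Poisson's equation is customarily replaced by the condition of {\bf local electroneutrality}. The resulting model is the standard description of the bulk of an electrolyte \cite{Newman}, \cite{Rubinstein}, \cite{SCH}. In dimensionless variables it reads
\begin{gather}
\p_t c_i = D_i \dv\big(\nabla c_i + z_i c_i \nabla\Phi\big), \quad i=1,\dots,N, \label{NP}\\
\sum_{i=1}^N z_i c_i = 0, \label{EN}
\end{gather}
where $c_i>0$ is the concentration of the $i$-th species, $D_i>0$ its diffusivity and $z_i\neq0$ its valence. We call $\mu_i=z_iD_i$ the (signed) {\bf mobility}. The potential $\Phi$ is the Lagrange multiplier of (\ref{EN}) and solves
\begin{equation}
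\label{current}
\dv\Big(\sum_{i=1}^N z_i\mu_ic_i\,\nabla\Phi+\sum_{i=1}^N\mu_i\nabla c_i\Big)=0 .
\end{equation}

Equation (\ref{current}) is elliptic as long as there is no {\bf vacuum}, that is, no point where all concentrations vanish. It has been known since Sand \cite{Sand} that an imposed current can create a vacuum at an electrode, and depleted zones can propagate in a medium with fixed charges \cite{MB}. We ask whether a solution can break down in the bulk, with no current and no fixed charge.

For $N=2$ it cannot, since each concentration solves a heat equation. This binary case is well understood, including its derivation from the model with Poisson's equation \cite{JP}, for which bounds independent of the Debye length are available \cite{CIL}. For general $N$, Amann and Renardy \cite{AR} established local well-posedness of the electroneutral model, and global weak solutions of the model with Poisson's equation exist in every dimension \cite{BFPR}. As far as we know, it has remained open, in any dimension, whether smooth positive solutions of (\ref{NP})-(\ref{EN}) stay smooth and positive in the interior. This is an instance of the regularity problem for cross-diffusion systems with an entropy \cite{Jungel}. Singular self-similar solutions are known for other parabolic systems \cite{SJ}, \cite{PS}, \cite{Mooney}. In \cite{SJ} and \cite{Mooney} the coefficients are functions which are adapted to the solution, whereas (\ref{NP})-(\ref{EN}) leaves only $2N$ constants at our disposal.

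We show that interior breakdown does occur when the space dimension $d$ is large. For radial profiles the second order terms then become a singular perturbation of a first order system. When the order of the vacuum is large too, the concentrations differ by exponentially large factors, so that at most radii only one cation and one anion matter. Keeping only the dominant exponentials is an idea familiar from tropical geometry \cite{Viro}. Here it turns the first order system into a problem about points and lines in the $(D,\mu)$ plane. The difficulty is that each species, however dilute, has a turning point where it must satisfy a solvability condition.

Section \ref{secform} states the main result, Theorem \ref{thm.main}, and reduces it to ordinary differential equations. Section \ref{secred} describes the binary zones and the layers of the first order system. In Section \ref{secdiag} we assemble them and thereby choose the electrolyte. Approximate profiles are built in Section \ref{secapp}, and the linear problem for their correction is solved in Section \ref{seclin}. The proof of Theorem \ref{thm.main} is completed in Section \ref{secexist}.

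\section{Self-similar form}
\label{secform}

Our main result is the following.

\begin{theorem}
\label{thm.main}
Let $N=34$, $T>0$ and $\delta_0>0$. There exist nonzero integers $z_1,\dots,z_N$ and an integer $d_0$ with the following property. For every $d\geq d_0$ there are constants $D_i>0$, with $\max_iD_i\leq(1+\delta_0)\min_iD_i$, and a radial solution $(c,\Phi)$ of (\ref{NP})-(\ref{EN}), of class $C^\infty$ on $(\RR^d\times[0,T])\setminus\{(0,T)\}$, such that
\begin{gather}
C_1^{-1}\big(|x|^2+T-t\big)^\nu\leq c_i(x,t)\leq C_1\big(|x|^2+T-t\big)^\nu,\quad i=1,\dots,N,\label{vac}\\
\big|\Phi(x,t)-\alpha\log(|x|^2+T-t)\big|\leq C_1,\qquad
\|\nabla\Phi(\cdot,t)\|_{L^\infty}=\frac{C_2}{\sqrt{T-t}} .\label{blow}
\end{gather}
Here $\nu=d^{1/10}$, and $C_1,C_2>0$, $\alpha\neq0$ are constants. The electric current vanishes identically.
\end{theorem}

\begin{remark}
On the unit ball this solution has smooth and strictly positive initial and boundary concentrations, and a smooth boundary potential, on the closed interval $[0,T]$. Yet it has no classical continuation to $t=T$. One cannot take $\delta_0=0$. Indeed, for equal diffusivities (\ref{current}) forces a radial potential to be constant in $x$, and (\ref{NP}) is the heat equation.
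\end{remark}

\begin{remark}
The same radial functions solve (\ref{EN}) and
$$
\p_t(\varphi c_i)=D_i\dv\big(\varphi(\nabla c_i+z_ic_i\nabla\Phi)\big)\quad\mbox{in }\RR^3,\quad\mbox{with }\varphi=|x|^{d-3}.
$$
This describes an uncharged porous medium whose porosity vanishes at one point.
\end{remark}

We put $\ep=2/d=2\nu^{-10}$ and look for a solution of the form
\begin{equation}
\label{ansatz}
|z_i|c_i=(T-t)^\nu e^{\sigma_i(u)},\quad
\Phi=\nu\int_0^uh+\alpha\log(T-t),\quad u=\frac{|x|^2}{2d(T-t)} .
\end{equation}
Since $\Delta u=1/(T-t)$ and $|\nabla u|^2=\ep u/(T-t)$, equation (\ref{NP}) becomes
\begin{equation}
\label{prof}
\sigma_i'=\nu y_i,\qquad v_i=D_iy_i+\mu_ih,\qquad
\ep u\,(v_i'+\nu y_iv_i)=uy_i-1-v_i .
\end{equation}
We introduce the signed {\bf charge fractions}
\begin{equation}
\label{frac}
\pi_i=\sgn(z_i)\,e^{\sigma_i}\Big/\sum_{j:\ z_iz_j>0}e^{\sigma_j},
\end{equation}
whose sum is zero. In place of (\ref{EN}) it is convenient to impose
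\begin{equation}
\label{constr}
\sum_{i=1}^N\pi_i(y_i+v_i)=0 .
\end{equation}

\begin{lemma}
\label{lem.prof}
Let $\sigma,v\in C^1(0,\infty)^N$ and bounded continuous functions $y,h$ satisfy (\ref{prof}) and (\ref{constr}). Assume that, for some $\alpha\neq0$,
\begin{equation}
\label{tail}
y_i=u^{-1}+O(u^{-2}),\qquad \nu h=\alpha u^{-1}+O(u^{-2})\qquad\mbox{as }u\to\infty .
\end{equation}
Then, after multiplying the cation concentrations by a common constant, (\ref{ansatz}) is a solution of (\ref{NP})-(\ref{EN}) which is smooth away from $(0,T)$, carries no current and satisfies (\ref{vac})-(\ref{blow}).
\end{lemma}

\begin{proof}
Let $Q_\pm$ be the sums of $e^{\sigma_i}$ over the cations and over the anions, and let $y_\pm,v_\pm$ be the corresponding averages of $y_i,v_i$ with weights $|\pi_i|$. Then $Q_\pm'=\nu y_\pm Q_\pm$, and $(y_\pm,v_\pm)$ satisfies the last equation of (\ref{prof}). By (\ref{constr}), $j=v_+-v_-$ equals $y_--y_+$. Hence
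$$
\ep uj'=-\big(1+u+\ep\nu u(y_+-v_-)\big)j .
$$
The only solution which is bounded at $u=0$ is $j=0$. Thus $Q_+/Q_-$ is constant, and we normalize it to one. This gives (\ref{EN}), and $j=0$ means that the current vanishes. The estimates (\ref{vac})-(\ref{blow}) follow from (\ref{tail}).

We turn to smoothness. The functions $E_i=e^{\sigma_i}$ are continuous and positive on $[0,\infty)$. The functions $\Gamma_i=\nu E_iv_i$ are bounded near $0$ and solve $\ep u\Gamma_i'+\Gamma_i=uE_i'-\nu E_i$, so that
$$
\ep\Gamma_i(u)=E_i(u)-(\ep^{-1}+\nu)\int_0^1\theta^{1/\ep-1}E_i(\theta u)\,d\theta .
$$
By (\ref{prof}) and (\ref{constr}), $h$ and $E'$ are smooth functions of $(E,\Gamma)$. By induction $E$ and $h$ belong to $C^\infty[0,\infty)$, and the solution is smooth for $t<T$.

Near a point $(x,T)$ with $x\neq0$, the concentrations are bounded below and, by (\ref{tail}), Lipschitz in $(x,t)$. As the current vanishes, they solve $\p_tc=\dv(\mathbb D(c)\nabla c)$ with
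$$
(\mathbb D(c)w)_i=D_iw_i-\mu_ic_i\,\frac{\sum_j\mu_jw_j}{\sum_jz_j\mu_jc_j} .
$$
This matrix preserves the hyperplane $\sum z_iw_i=0$. There it is symmetric for the norm $(\sum w_i^2/c_i)^{1/2}$, and positive definite by the Cauchy-Schwarz inequality. The system is therefore parabolic in the sense of Petrovskii, and the interior $W^{2,1}_p$ and Schauder estimates \cite[Ch.~VII]{LSU} bound all derivatives of $c$, hence of $\nabla\Phi$, up to $t=T$. Finally $\p_t\Phi=(\frac12x\cdot\nabla\Phi-\alpha)/(T-t)$ is smooth as well, because its numerator vanishes at $t=T$.
\end{proof}

\section{Reduced problem}
\label{secred}

If we drop the terms containing $\ep$, then (\ref{prof}) and (\ref{constr}) become
\begin{equation}
\label{red}
(u-D_i)y_i=1+\mu_ih,\qquad\sum_i\pi_iy_i=0 .
\end{equation}
They give $h=\mathcal H(u,\pi)$, where
\begin{equation}
\label{HF}
\mathcal H(u,\pi)=-\frac1{F(u,\pi)}\sum_i\frac{\pi_i}{u-D_i},\qquad
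F(u,\pi)=\sum_i\frac{\pi_i\mu_i}{u-D_i} .
\end{equation}
Note that $\pi_i\mu_i\geq0$. At the {\bf turning point} $u=D_i$ a smooth solution must satisfy $1+\mu_ih=0$. In this section and the next one we identify a species with the point $(D_i,\mu_i)$. Its sign is that of $\mu_i$.

\subsection{Binary zones}

A {\bf pair} consists of a cation $p$ and an anion $n$ with $D_p\neq D_n$. Its {\bf line} is the affine function $L$ such that $L(D_p)=\mu_p$ and $L(D_n)=\mu_n$. When $\pi_p=1$ and $\pi_n=-1$ we find
\begin{equation}
\label{binary}
h=-\frac1{L(u)},\qquad y_p=y_n=\frac{L'}{L(u)},\qquad
F=\frac{(D_p-D_n)L(u)}{(u-D_p)(u-D_n)} .
\end{equation}
Any other species grows, relative to the pair, at the {\bf rate}
\begin{equation}
\label{rate}
r_i(u)=\frac{1+\mu_ih}{u-D_i}-\frac{L'}{L(u)}=\frac{L(D_i)-\mu_i}{L(u)\,(u-D_i)} .
\end{equation}

\subsection{Layers}

The dominant pair changes at isolated points $s$, on the scale $\xi=\nu(u-s)$. Let $\mathcal A$ be a set of species with $D_i\neq s$, and let $\pi$ be defined by (\ref{frac}) within $\mathcal A$. A {\bf layer} at $s$ is a solution on $\RR$ of
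\begin{equation}
\label{layer}
\frac{d\sigma_i}{d\xi}=\frac{1+\mu_ih}{s-D_i}\quad(i\in\mathcal A),\qquad h=\mathcal H(s,\pi),
\end{equation}
with the following three properties. The function $|F(s,\pi)|$ is bounded below. The fractions $\pi$ tend to those of an incoming pair as $\xi\to-\infty$, and to those of an outgoing pair as $\xi\to+\infty$. The species of $\mathcal A$ outside the incoming pair have a positive rate relative to it at $s$, and those outside the outgoing pair have a negative rate relative to it.

\begin{lemma}
\label{lem.three}
Let $\{j,k\}$ and $\{i,k\}$ be pairs and $s\notin\{D_i,D_j,D_k\}$. Assume that their values of $F$ at $s$ are nonzero and of the same sign, and that $r_i(s)>0$ relative to $\{j,k\}$. Then there is a layer from $\{j,k\}$ to $\{i,k\}$ with $\mathcal A=\{i,j,k\}$.
\end{lemma}

\begin{proof}
The function $F$ is affine in $|\pi_i|=1-|\pi_j|\in[0,1]$, so it does not vanish. Substituting (\ref{HF}) into (\ref{layer}), the terms containing $|\pi_i|$ cancel in the numerator, and we get $d(\sigma_i-\sigma_j)/d\xi=\mathrm{const}/F$. This quantity equals $r_i(s)>0$ when $\pi_i=0$. It is therefore bounded below by a positive constant, which proves all three properties.
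\end{proof}

In such a layer $h$ stays between its two limits. A species of very small mobility needs a much stronger field at its turning point. The next lemma provides it by means of a fourth species, which appears in the layer without ever becoming dominant.

\begin{lemma}
\label{lem.four}
Let $\{p,n\}$ be a pair, with $p$ the cation, such that $D_p<D_n<s$. Write $b_i=\mu_i/(s-D_i)$. Let $n_1$ be an anion with $D_{n_1}>s$, $b_{n_1}>b_p$ and $r_{n_1}(s)>0$. Let $p_1$ be a cation with $D_n<D_{p_1}<s$. If $\mu_{p_1}$ is large enough, there is a layer from $\{p,n\}$ to $\{p_1,n\}$, with $\mathcal A=\{p,n,p_1,n_1\}$, along which $\sup h>4$.
\end{lemma}

\begin{proof}
Let $h_0=-1/L(s)>0$ be the incoming field. We label $p,n_1,p_1$ by $1,2,3$, denote their incoming rates by $r_1=0,r_2,r_3$, and put $\beta_i=b_i-b_n$. As $\mu_{p_1}\to\infty$ we have $\beta_3\to\infty$ and $r_3/\beta_3\to h_0$. So we may assume that $0<\beta_1<\beta_2<\beta_3$ and $r_2,r_3>0$. The outgoing rate of $p$ is $-\beta_1r_3/\beta_3<0$. That of $n_1$ is $r_2-\beta_2r_3/\beta_3$, which tends to $(s-D_{n_1})^{-1}-(s-D_n)^{-1}<0$.

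If $d\psi/d\xi=h-h_0$, the ratios $X_i=e^{\sigma_i-\sigma_n}$ can be taken as
$$
X_1=e^{\beta_1\psi},\qquad X_2=\Lambda e^{r_2\xi+\beta_2\psi},\qquad X_3=e^{r_3\xi+\beta_3\psi},
$$
with $\Lambda>0$. We determine $\psi$ by $X_1+X_3=1+X_2$, that is, by
$$
G(\xi,\psi):=e^{-r_2\xi-\beta_2\psi}(X_1+X_3-1)=\Lambda .
$$
We have $\p_\psi G=e^{-r_2\xi-\beta_2\psi}\Theta$, where
$$
\Theta=\beta_2-(\beta_2-\beta_1)X_1+(\beta_3-\beta_2)X_3 ,
$$
and $F=\Theta/(1+X_2)$ on the set $G=\Lambda$. Thus a branch $\psi(\xi)$ with $\Theta>0$ solves (\ref{layer}).

The function $\Theta$ is strictly convex in $X_1$ and increasing in $\xi$. Hence there is $\xi_c$ such that $\Theta(\xi,\cdot)$ has two simple zeros for $\xi<\xi_c$, a double zero for $\xi=\xi_c$, and is positive for $\xi>\xi_c$. For $\xi\leq\xi_c$ let $\psi_*(\xi)$ be the first zero. At this point $\Theta=0$ and $\p_\psi\Theta\leq0$, which give
$$
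\beta_2(X_1+X_3-1)\geq\beta_1X_1,\qquad
\beta_3(\beta_3-\beta_2)X_3\leq\beta_1(\beta_2-\beta_1)X_1 .
$$
So $X_3/(X_1+X_3-1)=O(\beta_3^{-2})$ uniformly in $\xi$, while $r_3=O(\beta_3)$. For large $\mu_{p_1}$ it follows that
\begin{equation}
\label{Gxi}
\p_\xi G=e^{-r_2\xi-\beta_2\psi}\big(r_3X_3-r_2(X_1+X_3-1)\big)<0\quad\mbox{at }\psi=\psi_*(\xi),\ \xi\leq\xi_c .
\end{equation}
Consequently $G(\xi,\psi_*(\xi))\geq\Lambda_*:=G(\xi_c,\psi_*(\xi_c))>0$ for $\xi\leq\xi_c$.

Take $0<\Lambda<\Lambda_*$. Since $G\to\pm\infty$ as $\psi\to\pm\infty$, the equation $G=\Lambda$ has exactly one root below $\psi_*(\xi)$ if $\xi\leq\xi_c$, and exactly one root if $\xi>\xi_c$. These roots form a smooth branch on which $\Theta>0$. As $\xi\to-\infty$ we have $\psi\to0$ and $X_2,X_3\to0$. As $\xi\to+\infty$, by the signs of the outgoing rates, $\psi+r_3\xi/\beta_3\to0$ and $X_1,X_2\to0$. So the branch is a layer. When $\Lambda\uparrow\Lambda_*$ we have $\psi(\xi_c)\to\psi_*(\xi_c)$, and (\ref{Gxi}) shows that $h(\xi_c)=h_0-\p_\xi G/\p_\psi G\to+\infty$.
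\end{proof}

\section{Choice of the electrolyte}
\label{secdiag}

Consider finitely many species and {\bf switching points} $0<s_1<\dots<s_m$. To each of the $m+1$ closed intervals into which they divide $[0,\infty)$ we attach a pair whose line does not vanish on that interval. To each $s_k$ we attach a layer joining the two adjacent pairs, with species $\mathcal A_k$ and field $h_k$. Formulas (\ref{binary}) and (\ref{rate}) define $h$ and $r_i$ piecewise.

The {\bf contact set} $J_i$ of the species $i$ is the union of the intervals on which $i$ belongs to the pair and of the points $s_k$ with $i\in\mathcal A_k$. Its {\bf level} $S_i$ is the primitive of $r_i$ which vanishes on $J_i$. Since $r_i=O(u^{-2})$, the rate is integrable at infinity. Formally $|\pi_i|$ has the size $e^{\nu S_i}$.

\begin{definition}
\label{def.diag}
These data form a {\bf diagram} if the following conditions hold.
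\begin{itemize}
\item[(D1)] Each $J_i$ is a nonempty interval, possibly a point. There is one species $\sE$ such that $D_\sE$ lies in $J_\sE$ and is not a switching point.
\item[(D2)] For $i\neq\sE$, $D_i$ is a switching point $s_k\notin J_i$. The limit of $\mu_ih$ at $D_i$ is positive from the side of $J_i$ and negative from the other side. Moreover $\inf_\xi\mu_ih_k(\xi)<-1$.
\item[(D3)] $S_i<0$ on $U_i\setminus J_i$, where $U_\sE=[0,\infty]$ and, for $i\neq\sE$, $U_i$ is the component of $[0,\infty]\setminus\{D_i\}$ which contains $J_i$.
\end{itemize}
\end{definition}

Given the signs in (D2), its last inequality holds as soon as $|\mu_i|>|L(D_i)|$ for the line on the side away from $J_i$.

\begin{proposition}
\label{prop.diag}
For every integer $\kappa\geq0$ there is a diagram with $34$ species, rational $D_i$ and $\mu_i$, and $\kappa+1\leq D_i\leq\kappa+18$.
\end{proposition}

\begin{proof}
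The reduced problem involves only the differences $u-D_i$. We work on $[-\kappa,\infty)$ with $1\leq D_i\leq18$, and translate by $\kappa$ at the end. All parameters below are chosen rational.

\medskip\noindent{\it Step 1: the first seven zones.} We start with the nine species
\begin{gather*}
\sB_j=(8+2j,(-1)^{j+1}),\quad j=1,\dots,5,\\
\sA_1=(1,12),\quad \sA_2=(2,-12),\quad \sA_3=(3,\mu_{\sA_3}),\quad \sE=(4,-120),
\end{gather*}
where $\mu_{\sA_3}>12$ will be chosen in Step 2. The zones are listed in Table \ref{zones}, where $\theta_0>0$ is small. At $u=5$ the species $\sA_3$ replaces $\sA_1$.

\begin{table}[ht]
\centerline{\begin{tabular}{|c|c|c|}\hline
INTERVAL & PAIR & LINE $L(u)$\\ \hline
$[-\kappa,1]$ & $\sB_1,\sB_2$ & $11-u$\\
$[1,2]$ & $\sB_2,\sB_3$ & $u-13$\\
$[2,3]$ & $\sB_3,\sB_4$ & $15-u$\\
$[3,4-\theta_0]$ & $\sB_4,\sB_5$ & $u-17$\\
$[4-\theta_0,4+\theta_0]$ & $\sE,\sB_5$ & $\frac{121}{14}(u-4)-120$\\
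$[4+\theta_0,4+2\theta_0]$ & $\sE,\sA_1$ & $56-44u$\\
$[4+2\theta_0,5]$ & $\sA_1,\sA_2$ & $36-24u$\\ \hline
\end{tabular}}
\caption{{\it The first seven binary zones}\label{zones}}
\end{table}

By (\ref{rate}), if $\mu_i/L(D_i)<1$ then $r_i$ has the sign of $L(D_i)L(u)(u-D_i)$. One reads from the table that this rule applies to each $\sB_j$ outside its contact set, and to each $\sA_j$ between $D_{\sA_j}$ and its contact set, as well as to $\sA_3$ on $(3,5)$ for any value of $\mu_{\sA_3}$. It gives a positive rate before the contact set and a negative rate after it.

The rate of $\sE$ is bounded on $[-\kappa,3]$. It equals $107/((17-u)(4-u))$ in the fourth zone and $60/((36-24u)(u-4))$ in the seventh. The first expression is positive, the second is negative, and neither is integrable at $u=4$. We can thus fix $\theta_0$ so small that $S_\sE<0$ on $[-\kappa,5]\setminus J_\sE$ and
\begin{equation}
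\label{SE}
S_\sE(5)<-56 .
\end{equation}
Hence (D3) holds up to $u=5$. For both adjacent pairs, $F$ is negative at the first four switching points and positive at the next three, so Lemma \ref{lem.three} provides the layers. Condition (D2) holds for $\sA_1,\sA_2,\sA_3$, since the values of $L$ just before $u=1,2,3$ are $10,-11,12$ and $L$ changes sign at these points.

\medskip\noindent{\it Step 2: one cycle.} It remains to meet (D2) for $\sB_1,\dots,\sB_5$. We use one cycle of four zones for each of them. At the start of the $j$-th cycle the situation is as follows.
\begin{itemize}
\item The construction has reached a switching point $s<D_*:=D_{\sB_j}$, where a species $n$ of the same sign as $\sB_j$ enters and forms a pair $\{p,n\}$ with $D_p<D_n<s$.
\item Just before $s$ the line has the sign opposite to $\mu_n$. All conditions checked so far remain true if $|\mu_n|$ is increased.
\item Call a species {\bf idle} if its contact set ends at or before $s$ and (D3) has still to be checked beyond $s$. The idle species are $\sB_j,\dots,\sB_5$, some species with $D_i<D_p$ and, if $j=1$, the species $\sE$.
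\end{itemize}
For $j=1$ this holds with $s=5$, $p=\sA_2$ and $n=\sA_3$. Reversing all mobilities reverses $h$ and leaves the rates unchanged, so we describe the case where $\sB_j$ and $n$ are anions.

Let $L_1$ be the line of $\{p,n\}$. It is negative on $[D_n,\infty)$. As $\mu_n\to-\infty$, $L_1(D)$ tends to $+\infty$ for $D<D_p$ and to $-\infty$ for $D>D_n$. By (\ref{rate}) we can fix $\mu_n$ so that, relative to $\{p,n\}$,
\begin{equation}
\label{idle}
r_i<0\quad\mbox{on }U_i\cap[s,\infty)\quad\mbox{for every idle species }i,
\end{equation}
except for $\sE$ when $j=1$. In that case $r_\sE\leq1+120/12=11$ on $[5,10]$, so $S_\sE<-1$ in the first zone of the cycle by (\ref{SE}).

Set $u_1=D_*-2\theta$, $u_2=D_*-\theta$, $u_3=D_*$ and $u_4=D_*+\theta'$, with $0<\theta'<\theta$ small. We add three cations and two anions,
\begin{gather*}
p_1=(s,\mu_{p_1}),\quad p_2=(s,\mu_{p_2}),\quad p_3=(D_*,\mu_{p_3}),\\
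n_1=(D_*,\mu_{n_1}),\quad n_2=(u_1,-1/4).
\end{gather*}
On $[s,u_1]$, $[u_1,u_2]$, $[u_2,u_3]$ and $[u_3,u_4]$ we use, respectively, the pairs
$$
\{p,n\},\qquad\{p_1,n\},\qquad\{p_2,n\},\qquad\{p_2,n_2\},
$$
with lines $L_1,\dots,L_4$. At $u_4$ the species $p_3$ replaces $p_2$. The contact set of $n_1$ is $\{u_1\}$.

We first fix $\mu_{p_2}$ larger than the value of the line just before $s$, and $\mu_{n_1}<\min(-1,L_1(D_*))$. We then choose $\theta$, then $\mu_{p_1}>\mu_{p_2}$, and then $\theta'$. The mobility $\mu_{p_3}>L_3(D_*)$ is left free for the next cycle. The lines $L_2,L_3$ are increasing, negative at $D_p$, and at least $\mu_{p_2}$ on $[s,\infty)$. The line $L_4$ is decreasing, positive at $D_n$, and $L_4(u_1)=-1/4$. For small $\theta$ we have
\begin{equation}
\label{gain}
-1<L_4(D_*)<0 .
\end{equation}
Formula (\ref{rate}) now gives the following signs.
\begin{itemize}
\item The rates of $p_1$ on $(s,u_1]$, of $p_2$ on $(s,u_2]$, of $n_2$ on $(u_1,u_3]$ and of $p_3$ on $(u_3,u_4]$ are positive.
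\item The rates of $p$, $n_1$ and $\sB_j$ on $[u_1,u_3)$, of $p_1$ on $[u_2,u_3)$ and of $n$ on $[u_3,u_4]$ are negative.
\item On $[s,u_1]$ the rate of $n_1$ is at least $\gamma/(D_*-u)$, with $\gamma>0$ independent of $\theta$.
\end{itemize}

We check (D3) up to $u_4$. The rate of $n_1$ on $[-\kappa,s]$ is bounded and independent of $\theta$. By the last item, $S_{n_1}<0$ on $[-\kappa,u_1)$ if $\theta$ is small. At $u_1$ the idle species have levels below a negative constant independent of $\theta$. On $[u_1,u_4]$ we have $|h|\leq\max(4,1/\mu_{p_2})$ and $L'/L>0$. Hence the rates of the idle species other than $\sB_j$ are bounded above, independently of $\theta,\theta'$ and $\mu_{p_1}$, and their levels stay negative for small $\theta$. The levels of $p$ and $p_1$ are negative at $u_3$, and they stay so up to $u_4$ if $\theta'$ is small. The list of signs covers all other cases.

For small $\theta$ we have $b_{n_1}=|\mu_{n_1}|/(2\theta)>b_p$ at $u_1$. For large $\mu_{p_1}$, Lemma \ref{lem.four} then gives the layer at $u_1$. Lemma \ref{lem.three} gives those at $u_2,u_3,u_4$, where $F>0$ because all species involved have $D_i<u$.

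Finally, $h$ passes from negative to positive values at $s$ and at $u_3$, and from positive to negative values at $u_1$. These are the signs required in (D2). The inequality in (D2) holds for $p_1,p_2,p_3$ by the choice of their mobilities, for $n_2$ because $\sup h>4$ in the layer at $u_1$, and for $\sB_j$ and $n_1$ by (\ref{gain}).

We are now in the starting situation of the next cycle, with $(s,p,n)$ replaced by $(u_4,n_2,p_3)$. Indeed $\sB_j$ and $n_1$ are not idle any more, and $\sE,p,n,p_1,p_2$ have $D_i\leq s<D_{n_2}$.

\medskip\noindent{\it Step 3: the last zone.} After five cycles we keep the current pair up to infinity, and we fix its free mobility so that (\ref{idle}) holds. This completes the proof of (D3). The number of species is $9+5\cdot5=34$.
\end{proof}

\section{Approximate profiles}
\label{secapp}

We fix a diagram with $17/(\kappa+1)<\delta_0$, and from now on we write $\bar D_i,\bar\mu_i,\bar h$ for its data. The valences are $z_i=\bar\mu_i/\bar D_i$. For $i\neq\sE$ and $\bar D_i=s_k$, condition (D2) provides an interval $I_i=[\xi_i^-,\xi_i^+]$ at whose ends $1+\bar\mu_ih_k$ has opposite strict signs. The diffusivities will be
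\begin{equation}
\label{shift}
D_i=\bar D_i+\xi_i/\nu\quad\mbox{with }\xi_i\in I_i\quad(i\neq\sE),\qquad D_\sE=\bar D_\sE ,
\end{equation}
and $\mu_i=z_iD_i$. The functions $\mathcal H$, $F$ and $L$ now refer to these values.

Choose $\delta>0$ so small that the intervals $[s_k-3\delta,s_k+3\delta]$ are disjoint, lie in $(0,\infty)$ and do not contain $D_\sE$. We also require that the strict signs of the rates in the definition of a layer persist on the left and right halves of these intervals. Let $W_i$ be the set of $u\geq0$ with $\dist(u,J_i)\leq3\delta$. Let $0\leq\chi_i\leq1$ be smooth, equal to $1$ within distance $\delta$ of $J_i$ and to $0$ beyond distance $2\delta$. We denote by $\hat\pi$ the {\bf truncated fractions}, obtained by putting $\chi_ie^{\sigma_i}$ in place of $e^{\sigma_i}$ in (\ref{frac}), and we set
$$
H(u)=\mathcal H(u,\hat\pi(u)),\qquad m_i=1+\mu_iH(D_i).
$$
At distance at least $2\delta$ from the switching points, $H=-1/L$ does not depend on $\sigma$. In particular $m_\sE=0$.

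Let $0\leq\zeta\leq1$ be smooth, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. We put $\zeta_i(u)=\zeta(\nu(u-D_i))$ and
\begin{equation}
\label{Y}
Y_i=\big(1-\zeta(\nu^5(u-D_i))\big)\frac{1+\mu_iH-m_i\zeta_i}{u-D_i}\quad(i\neq\sE),\qquad
Y_\sE=\frac{1+\mu_\sE H}{u-D_\sE}.
\end{equation}
Near $D_\sE$ we have $Y_\sE=L'/L$. For large $\nu$ and every $i$, $(u-D_i)Y_i=1+\mu_iH$ on $W_i$.

Let $\mathcal K$ be the set of all $(\eta,(\xi_i))$, with $\eta\in C(0,\infty)^N$ and $\xi_i\in I_i$, such that
\begin{equation}
\label{K}
|\eta_i|\leq\frac{\nu^2}{(1+u)^2},\qquad\int_0^\infty|\eta_i|\,du\leq\frac1\nu,\qquad|\eta_i|\leq\frac1\nu\ \mbox{ on }W_i .
\end{equation}
It is a closed convex set for the topology of locally uniform convergence on $(0,\infty)$. For an element of $\mathcal K$ we consider the system
\begin{equation}
\label{slow}
\sigma_i'=\nu(Y_i+\eta_i),\quad i=1,\dots,N,
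\end{equation}
with the following normalization. The two species of the first pair have $\sigma_i(0)=0$. For each $k$, the differences $\sigma_i-\sigma_j$ between species of $\mathcal A_k$ of equal sign take at $s_k$ the values which they have in the layer at $\xi=0$.

In the sequel $\nu$ is large, and $C,\gamma$ denote positive constants which are independent of $\nu$ and of the element of $\mathcal K$.

\begin{lemma}
\label{lem.track}
The normalized system (\ref{slow}) has a unique solution, which depends continuously on the element of $\mathcal K$. It satisfies $|F(u,\hat\pi)|\geq\gamma$ for $|u-s_k|\leq3\delta$, and
\begin{gather}
(1+u)|H|\leq C,\qquad|\hat\pi'|+|H'|\leq C\nu(1+u)^{-2},\label{Hbound}\\
|\pi-\hat\pi|\leq Ce^{-\gamma\nu}.\label{small}
\end{gather}
Moreover, if $\bar D_i=s_k$, then $m_i-1-\bar\mu_ih_k(\xi_i)\to0$ as $\nu\to\infty$, uniformly on $\mathcal K$.
\end{lemma}

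\begin{proof}
For $|u-s_k|\leq3\delta$ the differences $\sigma_i-\sigma_j$ between species of $\mathcal A_k$ of equal sign solve a closed Cauchy problem with data at $s_k$. In the variable $\xi=\nu(u-s_k)$ it converges to that of the layer. Hence the solution exists on any fixed interval $|\xi|\leq R$ and converges there to the layer.

For large $R$, the species outside the outgoing pair have arbitrarily small fractions at $\xi=R$. As long as these fractions remain small and $u\leq s_k+3\delta$, we have $|F|\geq\gamma$, and $d(\sigma_i-\sigma_j)/d\xi\leq-\gamma$ for such a species $i$ and the member $j$ of the pair with the same sign. So the fractions decay exponentially and the solution extends to $s_k+3\delta$. The left half of the interval is treated in the same way.

This determines $H$, hence $Y$, on $[0,\infty)$. The $\sigma_i$ follow by integration. By (D1) the normalization fixes each constant exactly once, at the left end of $J_i$. Continuous dependence is that of ordinary differential equations, since convergence in $\mathcal K$ implies convergence of $\eta$ in $L^1$. We have obtained all the claims except (\ref{small}), and also
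\begin{equation}
\label{Hh}
(1+u)|H-\bar h|\leq C\Big(\nu^{-1}+\sum_ke^{-\gamma\nu|u-s_k|}\Big).
\end{equation}

Let $\ell_i=(\sigma_i-\sigma_j)/\nu$, where $j$ is the member of the current pair with the sign of $i$. This function is $O(1/\nu)$ on $J_i$, and its jumps at the switching points are $O(1/\nu)$. By (\ref{K}) and (\ref{Hh}), $\ell_i\to S_i$ uniformly on $U_i$, outside any fixed neighborhood of $\bar D_i$ if $i\neq\sE$.

It remains to cross $\bar D_i$ for $i\neq\sE$. Write $\rho=|u-\bar D_i|\leq3\delta$. The numerator in (\ref{Y}) vanishes at $D_i$ and has Lipschitz constant $C\nu$, so $|Y_i|\leq C\nu$. For $\rho\geq C/\nu$, (\ref{shift}) and (\ref{Hh}) give
$$
Y_i=\frac{1+\bar\mu_i\bar h}{u-\bar D_i}+O\Big(\frac1{\nu\rho^2}\Big).
$$
By (D2), the limit of $1+\bar\mu_i\bar h$ is a number $a>1$ on the side of $J_i$, and it is less than $1$ on the other side. Integrating, we find $\ell_i\leq a\log(\rho+\nu^{-1})+C$ on the side of $J_i$, and $\ell_i\leq-(a-1)\log\nu+C$ on the other side. The last bound extends to the whole of that side, because $\ell_i'$ is bounded in $L^1$ on $\{\rho\geq3\delta\}$.

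Together with (D3), these estimates show that $\ell_i\leq-\gamma$ wherever $\chi_i\neq1$. This proves (\ref{small}).
\end{proof}

\section{Linear problem}
\label{seclin}

Suppose that $y,v,h$ receive increments $\eta,w,\eta_0$, with $\pi$ fixed. The relation $v_i=D_iy_i+\mu_ih$ and the constraint (\ref{constr}) are preserved if and only if $\eta_0=\omega\cdot w$ and $\eta=\mathcal M(\pi)w$, where
\begin{equation}
\label{M}
\mathcal M(\pi)_{ij}=\frac{\delta_{ij}}{D_i}-z_i\omega_j,\qquad
\omega_j=\frac{\pi_j(1+1/D_j)}{\sum_k\pi_kz_k}.
\end{equation}
With $q_i=\pi_iz_i/\sum_k\pi_kz_k\geq0$, the formula for a rank one perturbation gives
\begin{equation}
\label{det}
\det(\mathcal M-xI)=-(1+x)\sum_iq_i\prod_{j\neq i}\big(D_j^{-1}-x\big).
\end{equation}
By interlacing, all eigenvalues are real. Taking $x=0$ we see that $\mathcal M^{-1}$ is uniformly bounded.

The next proposition combines the freezing of slowly varying coefficients \cite{Coppel} with one solvability condition at each turning point, as in the scalar theory \cite{AO}. We denote by $\mathbf e_i$ the canonical basis of $\RR^N$.

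\begin{proposition}
\label{prop.lin}
Let $\pi$ be given by Lemma \ref{lem.track}. There is a linear map which associates to each $g$ with $\|g\|=\mathrm{ess\,sup}\,(1+u)|g|<\infty$ a locally Lipschitz function $w$ on $(0,\infty)$ and numbers $\lambda_i$, $i\neq\sE$, such that
\begin{gather}
\ep uw'=\big(u\mathcal M(\pi)-I\big)w+g-\sum_{i\neq\sE}\lambda_i\zeta_i\mathbf e_i,\label{lin}\\
|\lambda_i|\leq C\|g\|,\qquad|w_i|\leq\frac{C\|g\|}{(1+u)^2}\Big(1+\frac1{\nu^{-5}+|u-D_i|}\Big).\label{linest}
\end{gather}
For $i=\sE$ the last fraction can be omitted. If the elements of $\mathcal K$ converge, and the data $g$ converge pointwise with bounded norms, then $\lambda$ converges and $w$ converges pointwise.
\end{proposition}

\begin{proof}
We use the variable $\tau=u+\log u\in\RR$ and the weight $\varpi=(1+u)^{-2}$, which satisfies $|d\log\varpi/d\tau|\leq2$. After division by $1+u$, equation (\ref{lin}) reads
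$$
\ep\frac{dw}{d\tau}=\mathbb Kw+f-\sum_{i\neq\sE}\frac{\lambda_i\zeta_i}{1+u}\mathbf e_i,\qquad
\mathbb K=\frac{u\mathcal M(\pi)-I}{1+u},\quad f=\frac g{1+u}.
$$
We may assume $|f|\leq\varpi$. Let $\hat{\mathbb K}$ be the same matrix with $\hat\pi$ in place of $\pi$. It is bounded and has Lipschitz constant $C\nu$. Where $\chi_i=0$, its $i$-th column is $k_i\mathbf e_i$, with $k_i=(u/D_i-1)/(1+u)$.

\medskip\noindent{\it Step 1: the dominant species.} Let $P_\tau$ be the projection on the coordinates in $\mathcal A(\tau)=\{i:u\in W_i\}$, and let $\mathbb K_\tau$ be the corresponding principal submatrix of $\hat{\mathbb K}(\tau)$. Formula (\ref{det}) applies to this set of indices. Hence $\mathbb K_\tau$ has real eigenvalues, and
$$
\det\big((1+u)\mathbb K_\tau\big)=-\frac{(1+u)F(u,\hat\pi)}{\sum_i\hat\pi_iz_i}\prod_{j\in\mathcal A(\tau)}\Big(\frac u{D_j}-1\Big).
$$
Using Lemma \ref{lem.track} for $|u-s_k|\leq3\delta$, and (\ref{binary}) elsewhere, we get $|\det\mathbb K_\tau|\geq\gamma$ for all $\tau$. So the $\mathbb K_\tau$ lie in a fixed compact set of matrices without imaginary eigenvalues. The bounded Green's function $\mathbb G_\tau$ of $d/dx-\mathbb K_\tau$ therefore satisfies $|\mathbb G_\tau(x)|\leq Ce^{-\gamma|x|}$. We extend these matrices by zero and put
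$$
w^1(\tau)=\frac1\ep\int_\RR\mathbb G_s\Big(\frac{\tau-s}\ep\Big)P_sf(s)\,ds .
$$
Then $|w^1|\leq C\varpi$, and the residual $R=\hat{\mathbb K}w^1+f-\ep\,dw^1/d\tau$ equals
$$
R(\tau)=(I-P_\tau)f(\tau)+\frac1\ep\int_\RR\big(\hat{\mathbb K}(\tau)-\mathbb K_s\big)\mathbb G_s\Big(\frac{\tau-s}\ep\Big)P_sf(s)\,ds .
$$
We split $R_i=R_i^a+R_i^b$, where $R_i^a$ is the contribution to the integral of those $s$ for which $i\in\mathcal A(s)$. For such $s$ the $i$-th row of $(\hat{\mathbb K}(\tau)-\mathbb K_s)P_s$ is $O(\nu|\tau-s|)$. Thus
$$
|R_i^a|\leq C\ep\nu\varpi,\qquad|R_i^b|\leq C\varpi\,e^{-\gamma\dist(u,[0,\infty)\setminus W_i)/\ep}.
$$

\medskip\noindent{\it Step 2: the dilute species.} The function $k_i$ is increasing and has a simple zero at the point $\tau_i$ where $u=D_i$. For $i\neq\sE$ we put $f_i^b=R_i^b-\lambda_i\zeta_i/(1+u)$, and we define $\lambda_i$ by
\begin{equation}
\label{solv}
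\int_\RR\exp\Big(-\frac1\ep\int_{\tau_i}^sk_i\Big)f_i^b(s)\,ds=0 .
\end{equation}
The exponential is concentrated on the scale $\sqrt\ep\ll1/\nu$ around $\tau_i$, so $|\lambda_i|\leq C$. For $i=\sE$ we put $f_\sE^b=R_\sE^b$. We then define
$$
w_i^2(\tau)=\frac1\ep\int_{\mp\infty}^\tau\exp\Big(\frac1\ep\int_s^\tau k_i\Big)f_i^b(s)\,ds,
$$
starting from $-\infty$ if $\tau<\tau_i$ and from $+\infty$ if $\tau>\tau_i$. This function solves $\ep\,dw_i^2/d\tau=k_iw_i^2+f_i^b$ on both sides of $\tau_i$. For $i\neq\sE$ it is continuous at $\tau_i$ by (\ref{solv}). In the domain of integration,
$$
\int_s^\tau k_i\leq-\frac12|k_i(\tau)|\,|\tau-s|-\gamma\min\big(|\tau-s|,|\tau-s|^2\big).
$$
It follows that $|w_i^2|\leq C\varpi/(\sqrt\ep+|k_i|)$. The source $f_i^b$ is exponentially small within distance $\delta/2$ of the support of $\chi_i$. Hence $|w_i^2|\leq Ce^{-\gamma/\ep}\varpi$ on this support. We finally multiply $w_\sE^2$ by $1-\chi_\sE$. This removes its jump at $D_\sE$ and creates an error $O(e^{-\gamma/\ep})\varpi$ in its equation.

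\medskip\noindent{\it Step 3: iteration.} The function $w=w^1+w^2$ satisfies (\ref{linest}), and in particular $|w|\leq C\nu^5\varpi$. The $i$-th column of $\hat{\mathbb K}$ differs from $k_i\mathbf e_i$ only where $w_i^2$ is exponentially small. By (\ref{small}), $w$ therefore solves the equation up to an error which depends linearly on $f$ and is bounded by
$$
C\big(\ep\nu+e^{-\gamma/\ep}+\nu^5e^{-\gamma\nu}\big)\varpi\leq\varpi/2 .
$$
A Neumann series gives an exact solution with the same bounds. The last assertion follows by dominated convergence in each term of the series.
\end{proof}

\section{Existence of solutions to the profile equations}
\label{secexist}

We now prove Theorem \ref{thm.main}. We first compute the defect of the approximate profiles, then use Proposition \ref{prop.lin} to define a map of $\mathcal K$ into itself, and finally check that its fixed points satisfy the conditions at the turning points.

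\begin{proof}[Proof of Theorem \ref{thm.main}]
{\it Step 1: the defect.} Take an element of $\mathcal K$ and the solution $\sigma$ of (\ref{slow}). From (\ref{Y}) and (\ref{Hbound}) we get
$$
|Y_i|\leq\frac{C\nu}{1+u},\qquad|Y_i'|\leq\frac{C\nu^6}{(1+u)^2},\qquad
\Big|Y_i-\frac1u\Big|\leq\frac C{u^2}\ \mbox{ for }u\geq s_m+3\delta .
$$
Consequently $|\pi'|\leq C\nu^3(1+u)^{-2}$. We define
$$
\tilde H=-\frac{\sum_i\pi_i(1+D_i)Y_i}{\sum_i\pi_i\mu_i},\qquad V_i=D_iY_i+\mu_i\tilde H,
$$
so that $\sum_i\pi_i(Y_i+V_i)=0$. The same formula with $\hat\pi$ in place of $\pi$ gives $H$. Indeed $\sum\hat\pi_i=\sum\hat\pi_iY_i=0$, and $D_iY_i+\mu_iH=uY_i-1$ wherever $\hat\pi_i\neq0$. Hence, by (\ref{small}),
\begin{equation}
\label{Ht}
|\tilde H-H|\leq\frac{Ce^{-\gamma\nu}}{1+u},\qquad|V|\leq\frac{C\nu}{1+u},\qquad|V'|\leq\frac{C\nu^6}{(1+u)^2}.
\end{equation}
We put
\begin{equation}
\label{yvh}
w^0=\mathcal M(\pi)^{-1}\eta,\quad y=Y+\eta,\quad v=V+w^0,\quad h=\tilde H+\omega\cdot w^0 .
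\end{equation}
These functions satisfy (\ref{constr}) and the first two equations of (\ref{prof}), and $|y|+|v|\leq C\nu^2/(1+u)$. The third equation of (\ref{prof}) is exactly (\ref{lin}) with $w=w^0$, $\lambda_i=m_i$ and
$$
g_i=\big[(u-D_i)Y_i-1-\mu_iH+m_i\zeta_i\big]+\mu_i(H-\tilde H)-\ep u\,(V_i'+\nu y_iv_i).
$$
By (\ref{Y}), the bracket is supported in $|u-D_i|\leq\nu^{-5}$ and is $O(\nu^{-4})$. Since $\ep=2\nu^{-10}$, we obtain
\begin{equation}
\label{defect}
\|g\|\leq C\nu^{-4}.
\end{equation}

\medskip\noindent{\it Step 2: the fixed point.} Let $(w,\lambda)$ be given by Proposition \ref{prop.lin} for this $g$. For $\bar D_i=s_k$, let $\varsigma_i$ be the sign of $1+\bar\mu_ih_k(\xi_i^+)$, and let $\Pi_i$ be the projection of $\RR$ onto $I_i$. We define
$$
\eta^*=\mathcal M(\pi)w,\qquad\xi_i^*=\Pi_i\big(\xi_i-\varsigma_i(m_i-\lambda_i)\big).
$$
For $j\neq\sE$, $\pi_j$ is exponentially small within distance $\delta$ of $D_j$. So (\ref{linest}) and (\ref{defect}) give $|\omega\cdot w|\leq C\nu^{-4}(1+u)^{-2}$, and $\eta_i^*=w_i/D_i-z_i\,\omega\cdot w$ obeys the same bound as $w_i$. Therefore
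$$
|\eta_i^*|\leq\frac{C\nu}{(1+u)^2},\qquad\int_0^\infty|\eta_i^*|\,du\leq C\nu^{-4}\log\nu,\qquad|\eta_i^*|\leq C\nu^{-4}\ \mbox{ on }W_i .
$$
For large $\nu$ we have thus defined a map of $\mathcal K$ into itself. For fixed $\nu$, equation (\ref{lin}) shows that the functions $\eta^*$ are uniformly Lipschitz on compact subsets of $(0,\infty)$, so the image is relatively compact. The map is continuous by Lemma \ref{lem.track} and the last assertion of Proposition \ref{prop.lin}, since $g$ involves no derivative of $\eta$. The Schauder-Tychonoff theorem gives a fixed point.

\medskip\noindent{\it Step 3: the turning points.} We have $|\lambda_i|\leq C\nu^{-4}$. By Lemma \ref{lem.track}, for large $\nu$ the quantity $\varsigma_i(m_i-\lambda_i)$ is positive when $\xi_i=\xi_i^+$ and negative when $\xi_i=\xi_i^-$. At the fixed point each $\xi_i$ is therefore interior to $I_i$, and so $\lambda_i=m_i$. Moreover $\eta^*=\eta$ means that $w=w^0$. This function is of class $C^1$ by (\ref{lin}). By Step 1, the functions (\ref{yvh}) solve (\ref{prof}) and (\ref{constr}).

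They are bounded, and $y_i=u^{-1}+O(u^{-2})$. Since $\pi'=O(u^{-2})$, we also have $\nu h=\alpha u^{-1}+O(u^{-2})$ for some $\alpha$. By (\ref{Ht}), $\alpha/\nu$ differs by $O(e^{-\gamma\nu})$ from $-1/L'$, where $L$ is the line of the last pair. Hence $\alpha\neq0$, and Lemma \ref{lem.prof} applies.

By (\ref{shift}) and the choice of $\kappa$, the ratios of the diffusivities are at most $1+\delta_0$ for large $d$. The valences are rational and independent of $d$. Multiplying them by a common denominator, and dividing $\Phi$ by the same number, makes them integers.
\end{proof}

\section{Conclusion}

We have shown that the electroneutral Nernst-Planck equations with constant coefficients are not globally regular in general. In large dimension a smooth positive solution can create a vacuum at an interior point, where the potential and the field become infinite. No current is needed, and an arbitrarily small spread of the diffusivities suffices. The diffusion potential alone expels every species from the center.

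We have not tried to minimize the number of species, and the proof gives no explicit value of $d_0$. Our solution is defined in the whole space, with polynomial growth, or in a ball with smooth time-dependent boundary values. We do not treat insulating boundary conditions or the stability of the singularity. The main remaining question is whether interior breakdown can occur for $d\leq3$. Theorem \ref{thm.main} shows that a proof of interior regularity there would have to use the dimension, or restrict the electrolyte.

\end{document}
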